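\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
\newcommand{\sv}[1]{\|#1\|}

\begin{document}

\title[The amenable cobordism category and aspherical spaces]
{On the amenable cobordism category and aspherical spaces of simplicial volume zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the two main theorems of L\"oh, Moraschini and Raptis on the simplicial volume and the Euler characteristic.

The first says that the $4$-dimensional amenable cobordism category has a fundamental group that is not finitely generated. We replace the simplicial volume in its proof by the discriminant of the intersection form on spherical classes. The argument then needs only classical algebraic topology, and the amenability hypothesis disappears.

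The second provides aspherical spaces, homology equivalent to closed manifolds, with zero simplicial volume and non-zero Euler characteristic. We replace the functorial Kan--Thurston theorem by one explicit $2$-complex. The resulting examples are finite.
\end{abstract}

\maketitle

\section{Introduction}

The simplicial volume $\sv M$ of an oriented closed manifold $M$ is the $\ell^1$-semi-norm of its real fundamental class~\cite{Gromov82}. Gromov asked whether
\begin{equation}\tag{SV$\chi$}\label{svchi}
 \sv M=0\ \Longrightarrow\ \chi(M)=0
\end{equation}
holds whenever $M$ is aspherical~\cite[p.~232]{Gromov93}; see~\cite{BFR} for a recent discussion.

In their study of this question, L\"oh, Moraschini and Raptis~\cite{LMR} prove two main theorems, one on cobordism categories and one on aspherical spaces. Both are deduced from substantial earlier results. The purpose of this note is to prove both directly, using only textbook topology. In each case the shorter route also gives a stronger statement.

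\subsection{Cobordism categories}

For a class of groups $G$, let $\Cob^G_4$ be the category of oriented closed $3$-manifolds whose components have fundamental groups in~$G$, with $\pi_1$-injective cobordisms as morphisms (Section~\ref{subsec:tqft}).

\begin{thm*}[see Theorem~\ref{thm:cob}]
For every isomorphism-closed class of groups~$G$ and every object $M$ of $\Cob^G_4$, the group $\pi_1(B\Cob^G_4,[M])$ maps onto a free abelian group of infinite rank. In particular, it is not finitely generated.
\end{thm*}

When $G$ consists of amenable groups, the last assertion is~\cite[Theorem~4.5]{LMR}. Our proof uses the following invariant of a compact oriented $4$-manifold~$W$. Restrict the intersection form to the classes coming from $2$-spheres, divide by the radical, and let $\delta(W)$ be the absolute value of the determinant. One Mayer--Vietoris sequence shows that $\delta$ is multiplicative under $\pi_1$-injective glueings. One surgery on $T^2\times S^2$ shows that $\delta$ takes every square $k^2$ as a value. Since there are infinitely many primes, the theorem follows.

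\subsection{Aspherical spaces with the homology of a manifold}

The second theorem shows that \eqref{svchi} fails if one asks for asphericity, or for being a manifold, only up to an acyclic map (Section~\ref{subsec:defs}).

\begin{thm*}[see Theorem~\ref{thm:asph}]
For every even $n\geq2$, there are a finite aspherical CW-complex $X$, an oriented closed connected $n$-manifold $M$, and an acyclic map $X\to M$ such that
\begin{enumerate}
\item $\sv X=0$ and $\chi(X)\neq0$;
\item $\sv M=0$ and $\chi(M)\neq0$.
\end{enumerate}
\end{thm*}

Without the word ``finite'', this is~\cite[Theorem~5.7]{LMR}. Whether homotopy finite examples exist was left open in~\cite[Remark~5.8]{LMR}. Our $X$ is a power of a torus with two acyclic complexes attached.

\subsection{Strategies and earlier work}

We know of no proofs of the two theorems other than those in~\cite{LMR}.

\subsubsection*{Additive invariants}
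The plan of finding an invertible TQFT and evaluating it on closed manifolds is taken from~\cite{LMR}. There the TQFT is the simplicial volume. Its additivity along amenable $\pi_1$-injective boundaries rests on bounded cohomology~\cite{Gromov82,BBFIPP}, and the required values come from the work of Heuer and L\"oh on stable commutator length~\cite{HL1,HL2}. We use neither input.

Our glueing formula is modelled on Novikov's additivity of the signature, and passing to the universal covering is a standard step in codimension-one splitting problems. The closest precedent we know is the work of Kreck, L\"uck and Teichner~\cite{KLT}, where intersection forms and the homology of the fundamental group obstruct connected sum decompositions. We have not seen $\delta$ used as a TQFT before.

\subsubsection*{Acyclic groups}
The second theorem is obtained in~\cite{LMR} by lifting a self-map of a sphere through the functorial Kan--Thurston construction~\cite{KT}. We retain only the underlying idea that an acyclic aspherical complex can stand in for a disc~\cite{KT,BDH,Maunder}. Baumslag, Dyer and Heller glue two such ``discs'' along a circle to obtain an aspherical space with the homology of~$S^2$; see~\cite[Section~1]{Leary}. We glue them to a torus instead, so that the simplicial volume visibly vanishes. A torus carries the top homology in a similar way in~\cite[Corollary~6.12]{LM}. The acyclic complex we use is due to Higman~\cite{Higman} and Dyer--Vasquez~\cite{DV}.

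\subsection*{Organisation of the article}
Section~\ref{sec:prelim} records the classical facts that we use. Sections~\ref{sec:cob} and~\ref{sec:asph} prove the first and the second theorem, and are independent of each other.

\subsection*{Notation}
Manifolds are smooth. Homology has integer coefficients unless stated otherwise. A map is \emph{$\pi_1$-injective} if it is injective on fundamental groups for every base point.

\section{Classical tools}\label{sec:prelim}

We need the basic facts on graphs of spaces and Hopf's description of the second homology of a group.

\begin{lemma}[Graphs of spaces~{\cite{SW}\cite[Section~1.B]{Hatcher}}]\label{lem:graph}
Let $Z$ be obtained from finitely many connected CW-complexes (the vertex spaces) by attaching finitely many cylinders over connected CW-complexes (the edge spaces). Suppose that both ends of each cylinder are attached by $\pi_1$-injective maps.
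\begin{enumerate}
\item All vertex and edge spaces are $\pi_1$-injective in~$Z$.
\item If $Z$ is connected and all vertex and edge spaces are aspherical, then $Z$ is aspherical.
\end{enumerate}
\end{lemma}

Up to homotopy, this covers the union of two complexes along a common subcomplex that is $\pi_1$-injective in both. We also use the normal form theorem~\cite{SW}: in an amalgam $\Gamma*_C\Gamma'$, a non-empty product of elements taken alternately from $\Gamma\setminus C$ and $\Gamma'\setminus C$ is non-trivial.

For a space $Z$, let $S(Z)\subset H_2(Z)$ be the subgroup generated by the classes of maps $S^2\to Z$. Its elements are the \emph{spherical classes}. By the Hurewicz theorem, $S(Z)=H_2(Z)$ if all path components of $Z$ are simply connected.

\begin{lemma}[Hopf~{\cite[Section~II.5]{Brown}}]\label{lem:hopf}
For every connected CW-complex $Z$, we have $H_2(Z)/S(Z)\cong H_2(\pi_1(Z))$.
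\end{lemma}

\section{Spherical classes and cobordism categories}\label{sec:cob}

We define the invariant $\delta$, prove the glueing formula, and compute one family of examples. The first theorem is then deduced in Section~\ref{subsec:tqft}.

\subsection{The spherical discriminant}

A \emph{form} is a finitely generated abelian group $L$ with a symmetric bilinear pairing $L\times L\to\Z$. Put $\rad L=\{x\in L\mid x\cdot L=0\}$. The quotient $L/\rad L$ is torsion-free, hence free, and its Gram matrix in any basis is non-singular. Let $\disc L$ be the absolute value of the determinant of this matrix, the empty determinant being~$1$. This positive integer does not depend on the basis. It has two evident properties:
\begin{itemize}
\item[(D1)] For orthogonal sums, $\disc(L\perp L')=\disc L\cdot\disc L'$.
\item[(D2)] If $\varphi\colon L\to L'$ is an epimorphism that preserves the pairings, then $\disc L=\disc L'$.
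\end{itemize}
For (D2), note that $\varphi^{-1}(\rad L')=\rad L$, so $\varphi$ induces an isometry between the quotients by the radicals.

\begin{defi}[Spherical discriminant]
Let $W$ be an oriented compact $4$-manifold, possibly disconnected and with boundary. Give $S(W)$ the restriction of the intersection pairing of $H_2(W)$, and set
\[
 \delta(W):=\disc S(W).
\]
\end{defi}

\subsection{Glueings}

The point of restricting to spherical classes is that a $\pi_1$-injective glueing creates no new ones.

\begin{prop}[Glueing formula]\label{prop:glue}
Let $Z=W\cup_QW'$ be obtained by glueing oriented compact $4$-manifolds, compatibly with the orientations, along a union $Q$ of boundary components. If $Q$ is $\pi_1$-injective in $W$ and in $W'$, then
\[
 \delta(Z)=\delta(W)\cdot\delta(W').
\]
\end{prop}

\begin{proof}
The inclusions induce a homomorphism
\[
 \varphi\colon S(W)\perp S(W')\longrightarrow S(Z).
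\]
It preserves the pairings: intersection numbers are counted by transverse cycles in the interiors, and the interiors of $W$ and $W'$ are disjoint. By (D1) and (D2), it remains to show that $\varphi$ is surjective.

Let $p\colon\widetilde Z\to Z$ be the disjoint union of the universal coverings of the components of~$Z$. By Lemma~\ref{lem:graph}(1), the subspaces $W$, $W'$ and $Q$ are $\pi_1$-injective in~$Z$. Hence all components of $p^{-1}(W)$, $p^{-1}(W')$ and $p^{-1}(Q)$ are simply connected, and we have the exact Mayer--Vietoris sequence
\[
 H_2\bigl(p^{-1}(W)\bigr)\oplus H_2\bigl(p^{-1}(W')\bigr)
 \longrightarrow H_2(\widetilde Z)\longrightarrow H_1\bigl(p^{-1}(Q)\bigr)=0 .
\]
Every map $S^2\to Z$ lifts to $\widetilde Z$. The class of the lift is a sum of a class in $p^{-1}(W)$ and a class in $p^{-1}(W')$, and both are spherical by the Hurewicz theorem. Applying $p$ shows that the class of the given map lies in the image of~$\varphi$.
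\end{proof}

\subsection{Examples}

We now make $k$ times a torus spherical by a single surgery.

\begin{prop}\label{prop:ex}
For every integer $k\geq2$, there is an oriented closed connected $4$-manifold $N_k$ with $\delta(N_k)=k^2$.
\end{prop}

\begin{proof}
Let $E=S^1\times S^1\times S^2$, and identify $S^1$ with the equator of~$S^2$. The embedded loop $\gamma(z)=(z^k,1,z)$ misses the surfaces
\[
 T=S^1\times S^1\times\{\text{north pole}\}
 \qquad\text{and}\qquad
 F=\{(1,-1)\}\times S^2 .
\]
Remove the interior of a thin tubular neighbourhood $S^1\times D^3$ of $\gamma$ to obtain $E_0$, and set
\[
 N_k=E_0\cup_{S^1\times S^2}(D^2\times S^2).
\]
By van Kampen's theorem, $\pi_1(N_k)\cong\Z^2/\langle(k,0)\rangle=\Z/k\times\Z$. Let $t,f,s$ be the classes of $T$, of $F$, and of the sphere $\{1\}\times S^2\subset\partial E_0$.

First, $t,f,s$ generate $H_2(N_k)$. Indeed, by excision $H_2(E,E_0)=0$ and $H_3(E,E_0)$ is generated by $\{1\}\times D^3$. As $T$ and $F$ generate $H_2(E)$, the three classes generate $H_2(E_0)$. Moreover, $H_2(N_k,E_0)\cong\Z$ is generated by $D^2\times\{\mathrm{pt}\}$. The boundary of this disc has infinite order in $H_1(E_0)$, because $\gamma$ has infinite order in $H_1(E)$. Thus $H_2(N_k,E_0)\to H_1(E_0)$ is injective, and $H_2(E_0)\to H_2(N_k)$ is surjective.

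Next, Lemma~\ref{lem:hopf} and the K\"unneth formula give
\[
 H_2(N_k)/S(N_k)\cong H_2(\Z/k\times\Z)\cong\Z/k .
\]
Since $f$ and $s$ are spherical, $t$ generates this quotient. Therefore $S(N_k)$ is generated by $kt$, $f$ and~$s$.

Finally, the three surfaces have trivial normal bundles, $T$ meets $F$ transversely in one point, and the third surface is disjoint from both. With suitable orientations, the Gram matrix of $kt,f,s$ is
\[
 \begin{pmatrix}0&k&0\\ k&0&0\\ 0&0&0\end{pmatrix}.
\]
Applying (D2) to the epimorphism $\Z^3\to S(N_k)$ given by these generators, we obtain $\delta(N_k)=k^2$.
\end{proof}

\subsection{The spherical discriminant as a TQFT}\label{subsec:tqft}

Let $G$ be a class of groups that is closed under isomorphisms. We use the category $\Cob^G_4$ of~\cite[Section~4.2]{LMR}. An object is an oriented closed $3$-manifold all of whose components have fundamental group in~$G$; one object is chosen in each diffeomorphism class. A morphism is an oriented compact cobordism $W$, up to diffeomorphism relative to the boundary, such that $\partial W\to W$ is $\pi_1$-injective. Cobordisms may have closed components. Composition is glueing, which preserves the injectivity condition by Lemma~\ref{lem:graph}(1). We write $[M]$ for the vertex of the classifying space $B\Cob^G_4$ given by an object~$M$.

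\begin{thm}\label{thm:cob}
For every object $M$ of $\Cob^G_4$, the group $\pi_1(B\Cob^G_4,[M])$ maps onto a free abelian group of infinite rank. In particular, it is not finitely generated.
\end{thm}

\begin{proof}
Regard the multiplicative group $\Q_{>0}$ as a category with one object. The intersection pairing of a cylinder vanishes, so $\delta$ takes identity morphisms to~$1$. By Proposition~\ref{prop:glue}, $\delta$ is therefore a functor $\Cob^G_4\to\Q_{>0}$. It induces a homomorphism
\[
 \delta_*\colon\pi_1(B\Cob^G_4,[M])\longrightarrow\pi_1(B\Q_{>0})=\Q_{>0},
\]
which sends the loop given by an endomorphism $W$ of $M$ to $\delta(W)$.

The cobordism $(M\times[0,1])\sqcup N_k$ is an endomorphism of $M$, and its spherical discriminant is $k^2$ by (D1) and Proposition~\ref{prop:ex}. So the image of $\delta_*$ contains the square of every prime. As $\Q_{>0}$ is free abelian on the primes, this image is free abelian of infinite rank.
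\end{proof}

\section{An explicit asphericalisation}\label{sec:asph}

After recalling the definitions and Higman's complex, we prove the second theorem in Section~\ref{subsec:proof}.

\subsection{Acyclic maps and simplicial volume}\label{subsec:defs}

A map $f\colon X\to M$ is \emph{acyclic} if it induces isomorphisms on homology for every local coefficient system on~$M$. If $M$ is simply connected, all such systems are constant. By the universal coefficient theorem, it then suffices that $f$ be an integral homology equivalence.

The $\ell^1$-semi-norm $\|\alpha\|_1$ of a real homology class is the infimum of $\sum|a_i|$ over the singular cycles $\sum a_i\sigma_i$ representing it. Continuous maps do not increase it. If $f\colon X\to M$ is a homology equivalence to an oriented closed connected manifold, one sets~\cite[Section~5.1]{LMR}
\[
 \sv X:=\bigl\|f_*^{-1}[M]\bigr\|_1 .
\]
For $n\geq1$, the torus $T^n$ has a self-map of degree~$2$. Hence $2\sv{T^n}\leq\sv{T^n}$, and so $\sv{T^n}=0$.

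\subsection{Higman's complex}

Let $A$ be the $2$-complex of the presentation
\[
 \bigl\langle x_0,x_1,x_2,x_3\bigm| x_ix_{i+1}x_i^{-1}=x_{i+1}^2\ \ (i\in\Z/4)\bigr\rangle .
\]
The following is well known; we include the short proof.

\begin{lemma}[\cite{Higman,DV}]\label{lem:higman}
The complex $A$ is aspherical, has the homology of a point, and contains the circle $x_0$ as a $\pi_1$-injective subcomplex.
\end{lemma}

\begin{proof}
The cellular boundary of the $i$-th $2$-cell is $-x_{i+1}$. So $A$ has the homology of a point.

Let $B_i$ consist of the circles $x_i,x_{i+1}$ and the $i$-th $2$-cell. This is the mapping torus of a degree~$2$ self-map of the circle, and thus aspherical by Lemma~\ref{lem:graph}. The group $\pi_1(B_i)$ acts on $\R$ by $x_i(u)=2u$ and $x_{i+1}(u)=u+1$. Hence $x_i$ and $x_{i+1}$ generate infinite cyclic subgroups with trivial intersection.

It follows that $B_0\cup B_1$, glued along the circle $x_1$, is aspherical. By the normal form theorem, $x_0$ and $x_2$ freely generate a free subgroup of its fundamental group. The same holds for $B_2\cup B_3$. These two complexes cover $A$ and meet in the wedge of the circles $x_0$ and $x_2$. One more application of Lemma~\ref{lem:graph} gives the claim.
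\end{proof}

\subsection{Capping off a torus}\label{subsec:proof}

\begin{thm}\label{thm:asph}
Let $n=2m\geq2$ and $M=(S^2)^m$. There are a finite aspherical $n$-dimensional CW-complex $X$ and an acyclic map $f\colon X\to M$ with
\[
 \sv X=\sv M=0
 \qquad\text{and}\qquad
 \chi(X)=\chi(M)=2^m .
\]
In particular, neither $X$ nor $M$ satisfies \eqref{svchi}.
\end{thm}

\begin{proof}
Give $T^2$ its usual cell structure, with $1$-skeleton $S^1\vee S^1$. Attach a copy of $A$ to each of the two circles by identifying that circle with~$x_0$. By Lemmas~\ref{lem:graph} and~\ref{lem:higman}, the resulting finite $2$-complex $Y$ is aspherical.

The complement of $A\vee A$ in $Y$ is the open $2$-cell of the torus. Since $A\vee A$ has the homology of a point, the collapse
\[
 q\colon Y\longrightarrow Y/(A\vee A)=S^2
\]
is a homology equivalence. Its restriction to $T^2$ collapses the $1$-skeleton, so it has degree~$1$ for a suitable orientation.

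Set $X=Y^m$ and $f=q\times\dots\times q$. Then $X$ is finite, aspherical and $n$-dimensional. By the K\"unneth formula, $f$ is a homology equivalence, and so $\chi(X)=\chi(M)=2^m$. As $M$ is simply connected, $f$ is acyclic.

Let $j\colon T^n=(T^2)^m\to X$ be the inclusion. The map $f\circ j$ has degree~$1$, which means that $f_*^{-1}[M]=j_*[T^n]$. Therefore
\[
 \sv M\leq\sv X\leq\sv{T^n}=0 .\qedhere
\]
\end{proof}

\end{document}
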